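\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cs}{\hat C^\star}

\title{Exact Asymptotics of the Minimax Risk\\ for Selection of a Submatrix in a Noisy Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $N\times M$ matrix has independent Gaussian entries of unit variance. Their means are at least $a$ on an unknown $n\times m$ submatrix and vanish elsewhere. Butucea, Ingster and Suslina located, up to a factor $1+o(1)$, the value of $a$ at which the minimax risk of selecting a large sparse submatrix drops from 1 to 0.

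We compute the risk itself up to $o(1)$, uniformly in $a$, assuming only that the number of candidate submatrices tends to infinity. For large sparse submatrices, the optimal probability of success is the product of one Gaussian and two extreme value distribution functions. This gives a necessary and sufficient condition for consistent selection. A single formula holds for all sizes except in one narrow regime, where we show that it can fail and find the correct one.

We also construct a selector that attains the sharp constant without knowing $n$, $m$ or $a$.
\end{abstract}

\noindent{\bf Keywords:} adaptation, critical window, minimax risk, random matrices, submatrix localization, variable selection.

\section{Introduction}

The data are
\[
Y_{ij}=S_{ij}+\xi_{ij},\qquad i\in[N]=\{1,\dots,N\},\quad j\in[M],
\]
with independent standard Gaussian $\xi_{ij}$. Let $1\le n\le N$ and $1\le m\le M$. Let $\mathcal C_{nm}$ be the family of rectangles $A\times B\subset[N]\times[M]$ with $|A|=n$, $|B|=m$. The class $\mathcal S_{nm,a}$ consists of the matrices $S$ such that, for some $C_0=A_0\times B_0\in\mathcal C_{nm}$, we have $S_{ij}\ge a>0$ on $C_0$ and $S_{ij}=0$ off $C_0$. We study the minimax risk
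\[
R_{nm,a}=\inf_{\hat C}\ \sup_{S\in\mathcal S_{nm,a}}P_S(\hat C\ne C_0),
\]
where $\hat C$ runs over all selectors, that is, measurable functions of $Y$.

Kolar et al.~\cite{KBRS} studied the order of the signal needed for selection. Butucea, Ingster and Suslina~\cite{BIS} found the sharp constant. Assume $n,m\to\infty$, $n/N\to0$, $m/M\to0$, and put
\begin{multline}\label{astar}
a^*=\max\Bigg\{\frac{\sqrt{2\log n}+\sqrt{2\log(N-n)}}{\sqrt m},\ \frac{\sqrt{2\log m}+\sqrt{2\log(M-m)}}{\sqrt n},\\
\sqrt{\frac{2n\log(N/n)+2m\log(M/m)}{nm}}\Bigg\}.
\end{multline}
They proved that $R_{nm,a}\to0$ if $\liminf a/a^*>1$, and that $R_{nm,a}\to1$ if $\limsup a/a^*<1$.

Hajek, Wu and Xu obtained thresholds of the same precision for a symmetric model with general distributions~\cite{HWX1} and for weak recovery of a rectangle~\cite{HWX2}. In~\cite{HWX1} they leave open what happens at the boundary. Such a question was settled for planted bisection by Mossel, Neeman and Sly~\cite{MNS}, where only local obstructions matter. For vectors, Butucea, Mammen, Ndaoud and Tsybakov~\cite{BMNT} give nonasymptotic minimax results. For \emph{detection} of a submatrix, Goswami and Mukherjee~\cite{GM} recently found rates of the risk away from the boundary, and its limit on the boundary for submatrices of fixed size. For selection with unknown $(n,m)$, Liu and Arias-Castro~\cite{LAC} proved that a multiscale scan succeeds within a constant factor of $a^*$, and conjectured that it attains $a^*$.

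In this paper we determine $R_{nm,a}$ up to $o(1)$ for every $a$, including the range $a\sim a^*$ where the whole transition takes place. We do not assume that $n$ or $m$ grows, nor that the submatrix is sparse. We also show that $a^*$ can be attained with unknown $(n,m)$, although not by the selector of~\cite{LAC}.

Section~\ref{s:main} states the results. Section~\ref{s:up} contains the upper bounds, which are the main part of the work, and Section~\ref{s:low} the lower bounds.

Some questions are not treated. We give no rate for the error terms, the adaptive result is sharp only to first order, and both selectors use exhaustive search.

\section{Main Results}\label{s:main}

Write $Y(C)=\sum_{(i,j)\in C}Y_{ij}$, and define $\xi(C)$ similarly. Let $P$ be the law of $Y$ when $S=a\mathbf 1_{C_0}$. As in~\cite{BIS}, we use the scan selector $\Cs=\arg\max_{C\in\mathcal C_{nm}}Y(C)$. It is the Bayes rule for the uniform prior on the matrices $a\mathbf 1_C$, its risk is constant on these matrices, and raising the means on $C_0$ can only help it. Hence
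\begin{equation}\label{bayes}
R_{nm,a}=P(\Cs\ne C_0).
\end{equation}
Put
\[
L=\binom Nn\binom Mm,\quad\lambda=\sqrt{2\log L},\quad\theta=a\sqrt{nm},\quad\mu=a\sqrt m,\quad\nu=a\sqrt n,
\]
\[
X=\frac{Y(C_0)}{\sqrt{nm}},\qquad U_i=\frac{Y(\{i\}\times B_0)}{\sqrt m},\qquad V_j=\frac{Y(A_0\times\{j\})}{\sqrt n},
\]
\[
\Gamma_1=\min_{i\in A_0}U_i-\max_{i\notin A_0}U_i,\qquad\Gamma_2=\min_{j\in B_0}V_j-\max_{j\notin B_0}V_j,
\]
with $\max\emptyset=-\infty$. The key event is
\[
\cE=\{X>\lambda,\ \Gamma_1>0,\ \Gamma_2>0\}.
\]
The last two conditions say that $C_0$ is row and column dominant, in the terminology of~\cite{BDN}.

Let $T_1=X-\sqrt n\,\Gamma_1$ and $T_2=X-\sqrt m\,\Gamma_2$. The grand mean, the row contrasts and the column contrasts of $Y$ on $C_0$ are independent. So $X,T_1,T_2$ are independent under $P$. Moreover, $T_1$ has the law of
\[
\sqrt n\Big(\max_{n<i\le N}Z_i-\min_{i\le n}Z_i+\frac1n\sum_{i\le n}Z_i\Big),\qquad Z_i\ \text{i.i.d. }\mathcal N(0,1),
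\]
which is free of $a$. The same holds for $T_2$ with $(m,M)$.

All limits are taken along a sequence of sizes $(n,m,N,M)$. We call the sequence \emph{exceptional} if, possibly after exchanging rows and columns,
\begin{equation}\label{exc}
n\ge2\text{ is constant},\quad m\to\infty,\quad\log N\asymp m\log m,\quad M-m\asymp\sqrt{m/\log m}.
\end{equation}
There is no exceptional subsequence if $\min(n,m)\to\infty$. There is none either if $n/N$ and $m/M$ stay away from 1.

\begin{theorem}[Minimax risk]\label{t:main}
Assume that $L\to\infty$ and that no subsequence is exceptional. Then, uniformly in $a>0$, we have $P(\{\Cs=C_0\}\triangle\cE)\to0$ and
\begin{equation}\label{risk}
R_{nm,a}=E\,\Phi\big(\max\{\lambda,T_1,T_2\}-a\sqrt{nm}\big)+o(1),
\end{equation}
where $\Phi$ is the standard Gaussian distribution function.
\end{theorem}
The proof is given in Sections~\ref{s:up} and~\ref{s:lowgen}.

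\subsection{The critical window}

Let $b_J=\sqrt{2\log J}-\log(4\pi\log J)/(2\sqrt{2\log J})$, and put
\[
w_0=a\sqrt{nm}-\lambda,\qquad w_1=\sqrt{2\log n}\,(a\sqrt m-b_n-b_{N-n}),\qquad\kappa_1=\sqrt{\frac{\log n}{\log(N-n)}}.
\]
Define $w_2,\kappa_2$ by exchanging $(n,N)$ and $(m,M)$. For independent standard Gumbel variables $G,G'$, let
\[
F_\kappa(w)=P(G+\kappa G'\le w)=\int_0^\infty\exp(-z-e^{-w}z^{-\kappa})\,dz.
\]

\begin{corollary}\label{c:window}
Assume $n,m\to\infty$, $n\le N/2$ and $m\le M/2$. Then, uniformly in $a>0$,
\[
R_{nm,a}=1-\Phi(w_0)F_{\kappa_1}(w_1)F_{\kappa_2}(w_2)+o(1).
\]
In particular, $R_{nm,a}\to0$ if and only if $\min(w_0,w_1,w_2)\to+\infty$, and $R_{nm,a}\to1$ if and only if $\min(w_0,w_1,w_2)\to-\infty$.
\end{corollary}
The proof is given in Section~\ref{s:lowgen}. The corollary contains Theorems~2.1 and~2.2 of~\cite{BIS}.

As an example, let $N=M$ and $n=m\to\infty$ with $\log n/\log N\to p<1$, and take $a$ exactly equal to \eqref{astar}. If $p>1/9$, then $w_0\to\infty$ and $w_1=w_2\ge\frac12\log\log n$, so $R_{nm,a^*}\to0$. If $p<1/9$, then $w_1=w_2\to\infty$ and $w_0\sim-\sqrt{n/\log(N/n)}$, so
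\[
R_{nm,a^*}=\Phi\big(\sqrt{n/\log N}\big)+o(1).
\]

\subsection{The exceptional case}

Put $b=\sqrt{2\log N}$. Let $\cF$ be the event that, for every nonempty $I\subset A_0$,
\begin{equation}\label{F}
\sum_{i\in I}(U_i-b)>\frac{(M-m)\big(\log m-(n-|I|)a^2\big)}{2b}.
\end{equation}

\begin{theorem}\label{t:exc}
Assume \eqref{exc}. Then $R_{nm,a}=1-P(\cE\cap\cF)+o(1)$, uniformly in $a>0$.
\end{theorem}
The proof is given in Sections~\ref{s:up} and~\ref{s:lowexc}. Up to passing to subsequences, Theorems~\ref{t:main} and~\ref{t:exc} cover every sequence with $L\to\infty$.

\begin{remark}
The exception cannot be removed from Theorem~\ref{t:main}. Take $n=12$, $N=\lceil m^{m/4}\rceil$, $M=m+\lceil\sqrt{m/\log m}\rceil$ and $a^2=\frac12\log m$. Then $\mu-b\to0$ and $\sqrt n\lambda=nb+2^{-1/2}+o(1)$. Also $P(\Gamma_2>0)\to1$, because $\sqrt6>\sqrt2+1$. With twelve independent standard Gaussian $Z_i$, we get
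\begin{align*}
P(\cE)&\to P\big(\min Z_i>0,\ \textstyle\sum Z_i>2^{-1/2}\big),\\
1-R_{nm,a}&\to P\big(\min Z_i>0,\ \textstyle\sum Z_i>2^{-1/2},\ \sum Z_i-\max Z_i>2^{-3/2}\big).
\end{align*}
The second limit is strictly smaller than the first.
\end{remark}

\subsection{Unknown size}

For $A,A'\subset[N]$ with $k=|A'\cap A|$ and $r=|A'\setminus A|$, put
\[
e_N(A'|A)=\log\binom{|A|}k+\log\binom Nr+\min(k,|A|-k)+r.
\]
For rectangles of any size, put $e(A'\times B'|A\times B)=e_N(A'|A)+e_M(B'|B)$. Let $K_0=\log\log\min(N,M)$. Call a nonempty rectangle $C$ \emph{complete} if
\begin{equation}\label{complete}
Y(C'\setminus C)\le\sqrt{2|C'\setminus C|\,\big(e(C'|C)+K_0\big)}\quad\text{for every rectangle }C'.
\end{equation}
The whole matrix is complete. Let $\tilde C$ be a complete rectangle with the fewest entries, with ties broken by a fixed rule. This follows the principle, used by Davies and Kovac~\cite{DK} in regression, of taking the simplest model whose residuals look like noise.

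\begin{theorem}[Adaptation]\label{t:ad}
Assume $N,M\to\infty$, $n\le N/2$ and $m\le M/2$. Put
\[
a^\circ=\max\Big\{\frac{\sqrt{2\log n}+\sqrt{2\log N}}{\sqrt m},\ \frac{\sqrt{2\log m}+\sqrt{2\log M}}{\sqrt n},\ \frac\lambda{\sqrt{nm}}\Big\}.
\]
If $\liminf a/a^\circ>1$, then $\sup_{S\in\mathcal S_{nm,a}}P_S(\tilde C\ne C_0)\to0$.
\end{theorem}
The proof is given in Section~\ref{s:ad}. The constant is optimal: if $\limsup a/a^\circ<1$, then $P(\cE)\to0$, so $R_{nm,a}\to1$. Under the assumptions of~\cite{BIS} we have $a^\circ\sim a^*$.

\begin{remark}
The selector of~\cite{LAC} maximizes $Y(C)/\sqrt{|C|}-\big(2\log[NM\binom N{|A|}\binom M{|B|}]\big)^{1/2}$ over all $C=A\times B$. It does not attain $a^*$. Take $N=M$, $n=m=\lfloor\sqrt N\rfloor$ and $\mu=\frac52\sqrt{\log N}$, so that $a/a^*\to\frac52/(1+\sqrt2)>1$. Under $P$, the weakest row of $C_0$ has $U_i=(\frac32+o_P(1))\sqrt{\log N}$. Deleting it lowers the first term by $(\frac14+o_P(1))\sqrt{\log N/n}$ and lowers the penalty by $(2^{-3/2}+o(1))\sqrt{\log N/n}$. So $C_0$ is not the maximizer, with probability tending to 1.
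\end{remark}

\section{Upper bounds}\label{s:up}

We write $f\gtrsim g$ for $f\ge cg$ with a constant $c>0$. Inequalities are meant for all late enough terms of the sequence. We often use $(J/j)^j\le\binom Jj\le(eJ/j)^j$.

\begin{lemma}\label{l:gauss}
\begin{enumerate}
\item[(i)] Let $W_j$ be centered Gaussian variables with variances at most $\sigma_j^2$, and let $H_j\ge0$. With probability at least $1-2\sum_je^{-H_j}$, we have $|W_j|\le\sigma_j\sqrt{2H_j}$ for all $j$.
\item[(ii)] Let $Z_J^*$ be the maximum of $J$ independent standard Gaussian variables. Then $\sqrt{2\log J}\,(Z_J^*-b_J)$ tends in law to $G$. In particular, the family $Z_J^*-\sqrt{2\log J}$, $J\ge1$, is tight. The density of $Z_J^*$ is at most $2\sqrt{\log(eJ)}$.
\item[(iii)] Let $W_1,\dots,W_J$ have law $\mathcal N(0,\sigma^2)$, let $t>0$ and put $z=\sqrt{2(\log J+t)}$. With probability at least $1-e^{-t}$,
\[
\log\sum_je^{W_j}\le\psi(\sigma,z):=\sigma z+\tfrac12(z-\sigma)_+^2\le\tfrac12(\sigma^2+z^2).
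\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a union bound. The limit in (ii) is \cite[Theorem~1.5.3]{LLR}. The density is $J\varphi\Phi^{J-1}$, where $\varphi=\Phi'$. It is at most 1 at points $z\ge\sqrt{2\log J}$. Elsewhere it is at most $\varphi(z)/(1-\Phi(z))\le1+z_+$, since $J(1-\Phi)\Phi^{J-1}\le1$.

Part (iii) is the usual bound for the random energy model~\cite{Der}. Take $\kappa=\min(1,z/\sigma)$ and apply Markov's inequality to $\sum e^{\kappa W_j}\ge(\sum e^{W_j})^\kappa$.
\end{proof}

\begin{proposition}\label{p:up}
Let $\cE'=\cE$ in the setting of Theorem~\ref{t:main}, and $\cE'=\cE\cap\cF$ in that of Theorem~\ref{t:exc}. For every sequence $a$, we have $P(\cE'\cap\{\Cs\ne C_0\})\to0$.
\end{proposition}

\noindent{\bf Proof.} Suppose that this probability is at least $\varepsilon>0$ along a subsequence. We pass to further subsequences whenever convenient.

On $\cE$, the rectangle $C_0$ beats every other rectangle of the form $A\times B_0$ or $A_0\times B$. So $n<N$ and $m<M$. Since $P(\cE)\ge\varepsilon$, Lemma~\ref{l:gauss}(ii) gives
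\begin{equation}\label{nec}
\begin{gathered}
\theta\ge\lambda-O(1),\qquad\mu\ge\sqrt{2\log n}+\sqrt{2\log(N-n)}-O(1),\\
\nu\ge\sqrt{2\log m}+\sqrt{2\log(M-m)}-O(1).
\end{gathered}
\end{equation}
If $\mu$ were bounded along a subsequence, then so would be $N$ and $\theta=\mu\sqrt n$, which is impossible. Thus $\mu,\nu\to\infty$, $\log N=O(\mu^2)$ and $\log M=O(\nu^2)$. Put $\cX=\log\binom Nn$, $\cY=\log\binom Mm$ and
\[
\alpha=\lim\frac{2\cX}{\theta^2}=\lim\frac{2\log(N/n)}{\mu^2},\qquad\beta=\lim\frac{2\cY}{\theta^2}=\lim\frac{2\log(M/m)}{\nu^2}.
\]
Then $\alpha+\beta\le1$. By symmetry we assume $\alpha\ge\beta$, so that $\beta\le1/2$. Under \eqref{exc} this is automatic, since $\cY=o(\cX)$.

For $C=A\times B\in\mathcal C_{nm}$, define
\[
k=|A\cap A_0|,\quad r=n-k,\quad s=|B\setminus B_0|,\quad x=\frac rn,\quad y=\frac sm,\quad u=1-x,\quad v=1-y,
\]
\[
D(A,B)=X-\frac{Y(C)}{\sqrt{nm}},\qquad h_1=\log\binom nr+\min(k,r),\qquad H_1=h_1+\log\binom{N-n}r.
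\]
Define $h_2,H_2$ in the same way for the columns. The sum of $e^{-h_1}$ over all sets $A\cap A_0$ is at most 4, and so is the sum of $e^{-H_1}$ over all $A$. We have
\begin{equation}\label{ent}
h_1\le r\log(e^2/x),\qquad H_1\le r\big[\log(N/n)+2\log(1/x)+3\big]=O(x\theta^2).
\end{equation}
In particular $h_1=o(\theta^2)$ and $2H_1/\theta^2\le\alpha x+o(1)$. The same bounds hold for the columns. A uniformly chosen $A$ meets $A_0$ in $k$ points with probability at most $\binom nk(n/N)^k$. Hence we also have
\begin{equation}\label{ent2}
H_1\le\cX-k\log\frac N{en^2},\qquad h_1\le k\log(en).
\end{equation}

Let $K$ be a large constant, and consider the following bounds, required for all $C$:
\begin{gather}
|X-\theta|\le K,\quad|X-\lambda|\ge1/K,\quad|\Gamma_1|\ge1/(K\mu),\quad|\Gamma_2|\ge1/(K\nu),\tag{T1}\\
\begin{gathered}
|\xi(C\setminus C_0)|\le\sqrt{2nm(1-uv)(H_1+H_2+K)},\\
|\xi(C_0\setminus C)|\le\sqrt{2nm(1-uv)(h_1+h_2+K)},
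\end{gathered}\tag{T2}\\
D(A,B)\ge(1-uv)X-\sqrt{2(H_1+\cY+K)},\tag{T3}\\
D(A,B)\ge D(A,B_0)+D(A_0,B)-xy\theta-\sqrt{8xy(H_1+H_2+K)}.\tag{T4}
\end{gather}
Their probability of failure is arbitrarily small when $K$ is large. For (T1), use the density bound in Lemma~\ref{l:gauss}(ii). The others follow from Lemma~\ref{l:gauss}(i). Indeed, $D(A,B)-(1-uv)X$ is centered with variance at most 1. The interaction $D(A,B_0)+D(A_0,B)-D(A,B)$, also used in \cite[Section~3.2]{BIS}, has mean $xy\theta$ and variance $4xy$.

When $\alpha=1$ we add the bounds (T5)--(T9) of Section~\ref{s:one}, which have the same property. Fix $K$ so that all the bounds hold together with probability at least $1-\varepsilon/2$. For each term of the sequence we can then \emph{fix an outcome} in $\cE'$ that satisfies them, together with a rectangle $C=A\times B$ such that
\begin{equation}\label{bad}
D(A,B)\le0,\qquad r\ge1,\quad s\ge1.
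\end{equation}
The rest of the argument is deterministic. We assume $(x,y,u,v)\to(x_0,y_0,u_0,v_0)$ and derive a contradiction in each case.

\subsection{Large intersection}\label{s:large}

Suppose that $x_0=y_0=0$, and that either $\alpha<1$ or $x\le\mu^{-5}$. If $x\le\mu^{-5}$, then (T1) gives
\[
D(A,B_0)\ge\frac{r\Gamma_1}{\sqrt n}\ge\frac{x\theta}{K\mu^2}\ge\frac{\sqrt\mu}K\,x^{3/2}\theta.
\]
If $x>\mu^{-5}$, then $\log(1/x)=o(\mu^2)$. Since $x\theta^2=r\mu^2\to\infty$, (T2) and \eqref{ent} give
\[
D(A,B_0)\ge x\theta\,(1-\sqrt\alpha-o(1)).
\]
In both cases $D(A,B_0)/(x^{3/2}\theta)\to\infty$. As $\beta<1$, the same argument gives $D(A_0,B)/(y^{3/2}\theta)\to\infty$. By \eqref{ent}, the two negative terms in (T4) are $O(\theta\max(x,y)^{3/2})$. So $D(A,B)>0$, contrary to \eqref{bad}.

\subsection{Weak intersection}\label{s:weak}

Suppose $(x_0,y_0)\ne(0,0)$. By (T2) and \eqref{ent},
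\[
D(A,B)/\theta\ge1-u_0v_0-\sqrt{(1-u_0v_0)(\alpha x_0+\beta y_0)}-o(1).
\]
Now $1-uv-\alpha x-\beta y=(1-\alpha-\beta)(1-uv)+\alpha uy+\beta vx$. So \eqref{bad} forces
\begin{equation}\label{forced}
\alpha+\beta=1,\qquad\alpha u_0y_0=\beta v_0x_0=0.
\end{equation}
Thus $\alpha\ge1/2$ and $N/n\to\infty$. With \eqref{nec} we obtain
\[
\log N-\log n\ge(\tfrac14-o(1))\mu^2\ge(\tfrac12-o(1))\big(\sqrt{\log N}+\sqrt{\log n}\big)^2.
\]
Therefore $\log n\le(\frac19+o(1))\log N$, and $\log(N/(en^2))\ge(\frac7{36}-o(1))\mu^2\ge\mu^2/6$. By \eqref{ent2}, $2(H_1+\cY)\le\lambda^2-u\theta^2/3$. Using $\sqrt{\lambda^2+z}\le\lambda+z/(2\lambda)$ in (T3), and then (T1), we get
\[
D(A,B)\ge\frac1K-\frac K\lambda+u\Big(\frac{\theta^2}{6\lambda}-vX\Big).
\]
This is positive if $k=0$ or if $v_0=0$. Hence $k\ge1$ and $v_0>0$.

If $\alpha<1$, then $\beta>0$, and \eqref{forced} gives first $x_0=0$ and then $y_0=0$, a contradiction. Together with Section~\ref{s:large}, this excludes $\alpha<1$.

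\subsection{The rows carry almost all the entropy}\label{s:one}

It remains to treat $\alpha=1$, $\beta=0$. Here the first order bound of Section~\ref{s:weak} is an equality along the whole lines $u_0=0$ and $y_0=0$. We already know that $k\ge1$. We also have $x>\mu^{-5}$. Otherwise $u_0=1$, so $y_0=0$ by \eqref{forced}, and Section~\ref{s:large} applies.

Recall that $b=\sqrt{2\log N}$, and put
\[
d=\mu-b,\qquad\Delta=\max(1,d),\qquad\ell=\log(en),\qquad m'=\min(m,M-m).
\]
From $\alpha=1$ and \eqref{nec} we get $\sqrt{2\log n}-O(1)\le d=o(\mu)$. Thus $\ell=O(\Delta^2)$, $|d|=O(\Delta)$ and $\Delta=o(\mu)$. Note also that $s\le m'$ and
\begin{equation}\label{Y}
m'\log(M/m')\le\cY\le m'\log(eM/m').
\end{equation}

\paragraph{Further typical bounds.} Let $A'=A\cap A_0$, $I=A_0\setminus A$ and $J_s=\binom ms\binom{M-m}s$. Define
\[
\Lambda=\sum_{i\in I}\Big(\mu U_i-\frac{\mu^2}2\Big)-\log\binom{N-n}r,\qquad f=\log\sum_{B'}e^{aY(A'\times B')-aY(A'\times B_0)},
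\]
where $B'$ runs over the $J_s$ sets of size $m$ with $|B'\setminus B_0|=s$. So $\Lambda$ measures the cost of replacing the rows $I$, and $f$ the gain from changing $s$ columns. Let $t=h_1+\log m+K$. The sum of $e^{-t}$ over all pairs $(A',s)$ is at most $4e^{-K}$. Put
\[
\sigma^2=a^2ks=us\nu^2,\qquad z_1^2=2\log\binom ms+2t,\qquad z_2^2=2\log\binom{M-m}s+2t.
\]
The additional bounds, required for all $C$ with $r,s\ge1$, are
\begin{gather}
\max_{A_0}U_i\le\mu+\sqrt{2\log n}+K,\quad\max_{i\notin A_0}U_i\ge b-b^{-1/2},\quad\big|\min_{A_0}U_i-b\big|\ge\frac1{K\sqrt\ell},\tag{T5}\\
\theta D(A,B)\ge\Lambda-f-t,\tag{T6}\\
f\le\log J_s+t+Kk\ell-\frac{u\nu^2s^2}{4m'},\tag{T7}\\
f\le-\sigma^2+\psi(\sigma,z_1)+\psi(\sigma,z_2)\le\log J_s+2t,\tag{T8}\\
\text{in Theorem~\ref{t:exc}, the two sides of each inequality \eqref{F} differ by at least }1/K.\tag{T9}
\end{gather}
We check that they fail with small probability when $K$ is large. For (T5) use Lemma~\ref{l:gauss}(ii). Bound (T9) concerns boundedly many Gaussian variables of variance at least 1.

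For (T6), condition on the rows in $A_0$. Consider the sum of
\[
\exp\{aY(A''\times B')-r\mu^2/2+aY(A'\times B')-aY(A'\times B_0)\}
\]
over all $B'$ and all $A''\subset[N]\setminus A_0$ of size $r$. Its conditional mean is $\binom{N-n}re^f$. By Markov's inequality it exceeds $e^t$ times this mean with probability at most $e^{-t}$. Keeping only the term $(A\setminus A_0,B)$ gives (T6).

For (T7), let $g=\mathbf 1_{B_0}-(m/M)\mathbf 1\in\mathbb R^M$, so that $\|g\|^2=m(M-m)/M\le m'$. Put $Z_i=\langle\xi_{i\cdot},g\rangle/\|g\|$ and $\eta=as/\|g\|$. The vector $\mathbf 1_{B'}-\mathbf 1_{B_0}$ has squared norm $2s$, and its inner product with $g$ is $-s$. Given $Z_i$, row $i\in A'$ therefore contributes to the exponent in $f$ a Gaussian variable with mean $-a^2s-\eta Z_i$ and variance $2a^2s-\eta^2$. Thus
\[
E(e^f\mid Z)=J_s\exp\Big\{-\sum_{A'}\Big(\eta Z_i+\frac{\eta^2}2\Big)\Big\}\le J_s\exp\Big\{\sum_{A'}Z_i^2-\frac{k\eta^2}4\Big\}.
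\]
Apply Markov's inequality, and note that $\max_{A_0}Z_i^2\le K\ell$ with probability at least $1-2e^{-K/2}$.

For (T8), write
\[
e^f=e^{-\sigma^2}\sum_{B_1}e^{-a\xi(A'\times B_1)}\sum_{B_2}e^{a\xi(A'\times B_2)},
\]
with $B_1\subset B_0$ and $B_2\subset[M]\setminus B_0$ of size $s$, and apply Lemma~\ref{l:gauss}(iii) to each sum.

\paragraph{The cost of replacing rows.} We return to the fixed outcome. By \eqref{bad} and (T6),
\begin{equation}\label{master}
\Lambda\le f+t.
\end{equation}
We shall use the identity
\begin{equation}\label{id}
\mu U_i-\mu^2/2-\log N=\mu(U_i-b)-d^2/2.
\end{equation}
Let $\Omega=\theta X-\theta^2/2-\cX=\sum_{A_0}(\mu U_i-\mu^2/2)-\cX$. Since $\cX=n\log N-O(n\ell)$, (T1) gives $\Omega=n\mu d+O(\theta+n\Delta^2)$. Also $2(\Omega-\cY)=X^2-\lambda^2-(X-\theta)^2$. Hence
\begin{equation}\label{Omega}
\Omega-\cY\gtrsim\theta,\qquad\Omega=O(n\mu\Delta),\qquad\Omega\sim n\mu\Delta\ \text{ if }\Delta\to\infty.
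\end{equation}

Put $\chi=\log(e/x)=O(\log\mu)$. We claim that
\begin{equation}\label{Lambda}
\Lambda\gtrsim r\mu\Delta/\chi,\qquad\Lambda\ge(1-o(1))\,r\mu\Delta\ \text{ if }\Delta/\sqrt\chi\to\infty.
\end{equation}
Let $\gamma=r^{-1}\sum_I(U_i-b)$. By \eqref{id}, $\Lambda\ge r(\mu\gamma-d^2/2)$. By (T2) applied to $A\times B_0$, we have $\gamma=d+O(\sqrt\chi)$. This proves the claim when $\Delta/\sqrt\chi\to\infty$. If instead $\Delta=O(\sqrt\chi)$, then $\ell=O(\chi)=o(b)$. So $\Gamma_1>0$ and (T5) give
\[
\gamma\ge\min_{A_0}U_i-b\ge\frac1{K\sqrt\ell}\gtrsim\chi^{-1/2}\gtrsim\frac\Delta\chi.
\]
As $d^2=O(\chi)=o(\mu\gamma)$, the claim follows.

Since $r>n\mu^{-5}$, \eqref{Lambda} gives $\Lambda\gtrsim r\sqrt\mu\ge(r\mu^7)^{1/14}\ge\theta^{1/7}$. Moreover $h_1=O(r\chi)$ and $\log m\le2\log\theta$. Therefore
\begin{equation}\label{small}
\Lambda\gtrsim\theta^{1/7},\qquad t=o(\Lambda).
\end{equation}

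\paragraph{Case $u_0=0$.} As $k\ge1$, we have $n\to\infty$ and $\Delta=d\to\infty$. So $k\mu d\sim u\Omega$ and $k\ell=o(u\Omega)$. By (T5), $U_i-b\le2d+O(1)$ on $A_0$. Using \eqref{ent2} and \eqref{id},
\[
\Lambda\ge\Omega-\sum_{A'}\mu(U_i-b)-2k\ell\ge\Omega-(2+o(1))u\Omega.
\]
Also $t=o(u\Omega)+o(\theta)$, while $\Omega-\log J_s\ge\Omega-\cY\gtrsim\theta$. So \eqref{master} and (T7) yield
\[
\frac12(\Omega-\log J_s)+\frac{u\nu^2s^2}{4m'}\le(2+o(1))u\Omega.
\]
Write $\tau=s/m'\le1$. Since $u\to0$, it follows that
\[
\log J_s\sim\cY\sim\Omega,\qquad\tau^2\nu^2\le(8+o(1))\log(eM/m').
\]
Now $\log J_s\le\log\big[\binom{m'}s\binom Ms\big]\le m'\tau[\log(M/m')+2\log(e/\tau)]$. Comparing with \eqref{Y},
\[
\tau\Big(1+\frac{2\log(e/\tau)}{\log(M/m')}\Big)\ge1-o(1).
\]
Since $M/m'\ge2$, this gives $\tau\gtrsim1$. Then $\nu\to\infty$ forces $M/m'\to\infty$, which in turn forces $\tau\to1$. Thus $\nu^2\le(8+o(1))\log(M/m')$.

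Since $\beta=0$, we must have $m'=M-m$, and so $M\sim m$. From $\cY\sim\Omega\gtrsim\theta\ge\sqrt m$ and \eqref{Y} we get $m'\ge m^{1/2-o(1)}$. Hence $\nu^2\le(4+o(1))\log m$. But \eqref{nec} gives $\nu^2\ge((\sqrt2+1)^2-o(1))\log m$, a contradiction.

\paragraph{Case $u_0>0$.} By \eqref{master}, \eqref{small} and (T8), we have $f>0$ and
\begin{equation}\label{LJ}
\Lambda\le(1+o(1))\log J_s=O(s\nu^2),\qquad t=o(s\nu^2).
\end{equation}
Let $\rho_i=\lim z_i/(\nu\sqrt s)$. Then
\[
\rho_1^2=\lim\frac{2\log(m/s)}{\nu^2},\qquad\rho_2^2=\lim\frac{2\log((M-m)/s)}{\nu^2}\le\rho_1^2+\beta=\rho_1^2.
\]
Bound (T8) becomes
\begin{equation}\label{f}
f\le s\nu^2\big[-u_0+\psi(\sqrt{u_0},\rho_1)+\psi(\sqrt{u_0},\rho_2)+o(1)\big].
\end{equation}
The bracket is negative if $\rho_1+\rho_2<\sqrt{u_0}$. So $\rho_1+\rho_2\ge\sqrt{u_0}$, and $\rho_1>0$. Since $\log M=O(\nu^2)$, this implies $\nu^2\asymp\log m$, $m\to\infty$ and $s\le m^{1-c}$ for some $c>0$.

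By \eqref{small} and \eqref{LJ}, $s\log m\gtrsim m^{1/14}$, so $s\ge m^{1/15}$. Then \eqref{nec} gives $\sqrt{15/14}\,\rho_1+\rho_2\le1$. Consequently
\[
\sqrt{u_0}\le\rho_1+\rho_2<1.
\]
Thus $r\asymp n$ and $\chi=O(1)$. By \eqref{Lambda} and \eqref{Omega}, $\Lambda\gtrsim n\mu\Delta\gtrsim\cY$. Together with \eqref{LJ} and $\log J_s\le\cY$, this gives
\begin{equation}\label{same}
\Lambda\asymp n\mu\Delta\asymp\cY=O(s\log m).
\end{equation}
By \eqref{Y}, $m'=O(m^{1-c}\log m)$. Hence $m'=M-m$, $\cY\asymp m'\log m$ and $s\asymp m'$. It follows that $\rho_2=0$, $u_0\le\rho_1^2<1$ and $\cY\sim\rho_1^2m'\nu^2/2$. Now \eqref{master} and \eqref{f} give
\begin{equation}\label{last}
\Lambda\le\frac{m'\nu^2}2\big(\rho_1^2-u_0+o(1)\big)=\Big(1-\frac{u_0}{\rho_1^2}+o(1)\Big)\cY=\cY-\frac{a^2km'}2+o(\cY).
\end{equation}

If $\Delta\to\infty$, then \eqref{Lambda} and \eqref{Omega} give $\Lambda\ge(1-u_0-o(1))\cY$. This contradicts \eqref{last}, because $\rho_1<1$.

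So $\Delta$ is bounded, and therefore $n$ is bounded. We take $n$ constant; it is at least 2, since $k,r\ge1$. Then $2\log N\sim\mu^2=m\nu^2/n\asymp m\log m$, and \eqref{same} gives $(M-m)\log m\asymp\mu$. This is exactly \eqref{exc}, which Theorem~\ref{t:main} excludes.

In the setting of Theorem~\ref{t:exc}, we have $\cY=\frac12m'\log m+o(\mu)$, and $\Lambda\ge\mu\sum_I(U_i-b)-O(1)$ by \eqref{id}. So \eqref{last} gives
\[
\sum_I(U_i-b)\le\frac{m'(\log m-ka^2)}{2b}+o(1).
\]
This contradicts \eqref{F} and (T9). Proposition~\ref{p:up} is proved.\qed

\subsection{The adaptive selector}\label{s:ad}

\noindent{\bf Proof of Theorem~\ref{t:ad}.} Take any sequence $S\in\mathcal S_{nm,a}$. We have $\log N=O(\mu^2)$, $\log M=O(\nu^2)$ and $K_0\to\infty$. Also $\sum_{C'}\exp(-e(C'|C_0))\le64$. By Lemma~\ref{l:gauss}(i), with probability tending to 1, the rectangle $C_0$ is complete and the following bounds hold, along with their transposes:
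\begin{align}
|\xi(C_0\setminus C)|&\le\sqrt{2|C_0\setminus C|(n+m+K_0)},\label{a1}\\
|\xi(\{i\}\times B_0)|&\le\sqrt{2m(\log n+K_0)},\label{a2}\\
|\xi(I\times B)-\xi(I\times B_0)|&\le\sqrt{2rj\big(r\log(eN)+j\log(eM)+K_0\big)}.\label{a3}
\end{align}
Here $C$ is any rectangle, $i\in A_0$, $I\subset A_0$, $B\subset[M]$, $r=|I|$ and $j=|B\triangle B_0|$.

Suppose that, along a subsequence, such an outcome has $\tilde C=A\times B\ne C_0$. Since $C_0$ is complete, $|A||B|\le nm$, and so $C_0\not\subset\tilde C$. Put $I=A_0\setminus A$, $r=|I|$, $k=n-r$, $x=r/n$, $y=|B_0\setminus B|/m$, $u=1-x$ and $v=1-y$. By symmetry assume $x\ge y$, so that $r\ge1$. Assume also that $x$ and $y$ converge.

First let $\lim x>0$. We test \eqref{complete} with $C'=C_0$. We have
\[
e_N(A_0|A)\le k\log(|A|/n)+r\log(N/n)+O(n).
\]
This is always at most $\cX+O(n)$. If $\lim uv>0$, then $|A|\le n/v=O(n)$, and it is at most $x\cX+O(n)$. The same holds for the columns, and $x,y\le1-uv$. In both cases, therefore,
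\[
2e(C_0|\tilde C)\le(1-uv)\lambda^2+o(\theta^2).
\]
By \eqref{a1}, $Y(C_0\setminus\tilde C)/|C_0\setminus\tilde C|^{1/2}\ge\theta(\sqrt{1-uv}-o(1))$. As $\liminf\theta/\lambda>1$, this violates \eqref{complete}.

Now let $x\to0$. Then $vm\le|B|\le m/u$ and $j=|B\triangle B_0|\le4xm$. We test \eqref{complete} with $C'=(A\cup A_0)\times B$. Here $C'\setminus\tilde C=I\times B$ and $e(C'|\tilde C)\le r\log(eN)$. Completeness of $\tilde C$ gives
\[
Y(I\times B)\le r\sqrt m\,\big(\sqrt{2\log N}+o(\mu)\big).
\]
Since $xm\nu^2=r\mu^2$, the right side of \eqref{a3} is $O(r\mu\sqrt{xm})=o(r\mu\sqrt m)$. With \eqref{a2} we get
\[
Y(I\times B)\ge r\sqrt m\,\big(\mu-\sqrt{2\log n}-o(\mu)\big).
\]
These two bounds contradict $\liminf a/a^\circ>1$.\qed

\section{Lower bounds}\label{s:low}

We use the argument of Verd\'u and Han~\cite{VH}, applied after revealing some of the true rows.

\begin{lemma}\label{l:vh}
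Let $A'\subset A_0$ have $k$ elements, and let $L'=\binom{N-k}{n-k}\binom Mm$. Let $Q$ be the law of $Y$ when $S=a\mathbf 1_{A'\times[M]}$. For every $t>0$,
\[
P\big(\Cs=C_0,\ dP/dQ\le L'e^{-t}\big)\le e^{-t}.
\]
\end{lemma}
\begin{proof}
The probability is at most $L'e^{-t}Q(\Cs=C_0)$. By symmetry, the $L'$ rectangles whose row set contains $A'$ are equally likely to be selected under $Q$. So $Q(\Cs=C_0)\le1/L'$.
\end{proof}

\subsection{The general case}\label{s:lowgen}

\noindent{\bf Proof of Theorem~\ref{t:main}.} If $\Cs=C_0$, then almost surely $\Gamma_1>0$ and $\Gamma_2>0$. Otherwise, exchanging one row or one column would increase the sum.

Apply Lemma~\ref{l:vh} with $A'=\emptyset$ and $t=\log\lambda$. Here $\log(dP/dQ)=\theta X-\theta^2/2\le X_+^2/2$. Hence
\[
P(\Cs=C_0,\ X\le\lambda)\le e^{-t}+P\big(\sqrt{\lambda^2-2t}<X\le\lambda\big)\le\frac{1+\log\lambda}\lambda.
\]
Thus, whenever $L\to\infty$,
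\begin{equation}\label{low}
P(\{\Cs=C_0\}\setminus\cE)\to0.
\end{equation}
With Proposition~\ref{p:up} this proves the first assertion. It is uniform in $a$ because the sequence $a$ was arbitrary. Finally $\cE=\{X>\max(\lambda,T_1,T_2)\}$, where $X\sim\mathcal N(\theta,1)$ is independent of $(T_1,T_2)$. So \eqref{bayes} gives \eqref{risk}.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{c:window}.} The events $\{\Gamma_1>0\}=\{T_1<X\}$ and $\{T_1<\theta\}$ can differ only if $|\Gamma_1|\le|X-\theta|/\sqrt n$. This has probability $o(1)$, because the density of $\Gamma_1$ is at most $2\sqrt{\log(en)}$. The same holds for the columns. By independence of $X,T_1,T_2$,
\[
P(\cE)=\Phi(w_0)P(\Gamma_1>0)P(\Gamma_2>0)+o(1).
\]
Now $\mu-\Gamma_1$ is the sum of two independent maxima, of $n$ and of $N-n$ standard Gaussian variables. The convergence in Lemma~\ref{l:gauss}(ii) is uniform for the distribution functions, so $P(\Gamma_1>0)=F_{\kappa_1}(w_1)+o(1)$. Likewise $P(\Gamma_2>0)=F_{\kappa_2}(w_2)+o(1)$.

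For the last assertion, note that $F_\kappa(w)$ is continuous on $[0,1]\times\mathbb R$ with values in $(0,1)$. It tends to 0 as $w\to-\infty$ and to 1 as $w\to+\infty$, uniformly in $\kappa$.\qed

\subsection{The exceptional case}\label{s:lowexc}

\noindent{\bf Proof of Theorem~\ref{t:exc}.} By \eqref{bayes}, Proposition~\ref{p:up} and \eqref{low}, it remains to show that $P(\{\Cs=C_0\}\setminus\cF)\to0$. We may argue along subsequences. If $\mu-b\to-\infty$, then $P(\Gamma_1>0)\to0$. If $\mu-b\to+\infty$, then $P(\cF)\to1$, because the right side of \eqref{F} is bounded above.

So let $\mu-b$ be bounded, and write $m'=M-m$. Then $a^2m'\asymp b$ and $\cY=\frac12m'\log m+o(b)$. Fix a nonempty $I\subset A_0$, and apply Lemma~\ref{l:vh} with $A'=A_0\setminus I$ and $t=\sqrt b$. We have
\[
\log\frac{dP}{dQ}=\sum_I\Big(\mu U_i-\frac{\mu^2}2\Big)+\frac{a^2km'}2-a\,\xi\big(A'\times([M]\setminus B_0)\big).
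\]
The last term is $O_P(\sqrt b)$, and $\log L'=|I|\log N+\cY+O(1)$. By \eqref{id},
\[
\frac1b\Big(\log\frac{dP}{dQ}-\log L'+t\Big)=\sum_I(U_i-b)-\frac{m'(\log m-ka^2)}{2b}+o_P(1).
\]
By the lemma, the probability that $\Cs=C_0$ while the left side is nonpositive tends to 0. The sum on the right has a bounded density. So the probability that $\Cs=C_0$ while \eqref{F} fails for $I$ also tends to 0. There are boundedly many sets $I$, and the theorem follows.\qed

\end{document}
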